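\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Decomposition numbers for blocks of weight less than eight]{Graded decomposition numbers of Ariki--Koike algebras for blocks of weight less than eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\h}{\mathcal{H}_{n,r}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
We prove that the graded decomposition numbers of a block of the Ariki--Koike algebra $\h$ do not depend on the characteristic of the field if the block has weight less than $\min\{2r,8\}$, or if it is a core block of weight at most seven. The first bound is sharp for every $r$ and the second for every $r\geq3$. We also obtain families of such blocks of unbounded weight, and for $r\leq 3$ we determine exactly which moving vectors force independence of the characteristic.
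\end{abstract}

\maketitle

\section{Introduction}
The Ariki--Koike algebra $\h$ is the Hecke algebra of the complex reflection group $G(r,1,n)$~\cite{AK}. Its blocks are cyclotomic quiver Hecke algebras~\cite{BK1}, so they carry a grading, and one would like to know the graded multiplicities of the simple modules in the Specht modules. In characteristic $0$ these multiplicities are coefficients of canonical basis vectors~\cite{Ariki,BK2}, and hence parabolic Kazhdan--Lusztig polynomials~\cite{Uglov}. In characteristic $p$ the decomposition matrix is the product of the characteristic $0$ matrix with an adjustment matrix, about which little is known.

Much of the work on this problem proceeds by the \emph{weight} of a block, introduced by Fayers~\cite{F1}, who dealt with weight at most one, and with weight two when $r=2$~\cite{F2}. Lyle and Ruff~\cite{LR} finished weight two by treating the indecomposable \emph{core blocks} with $r=3$; their formula does not involve $p$. For $r=2$, Fayers and Putignano~\cite{FP} showed that the decomposition numbers in weight three are $0$ or $1$, and the decomposition numbers of core blocks of any weight are independent of $p$~\cite{BS,Lyle}. Li, Qi and Tan~\cite{LQT} study core blocks at all levels, and their decomposition numbers in characteristic $0$. On the other hand, an example of Williamson~\cite{Williamson}, in the form recorded in~\cite[\S2.4]{LR}, gives a core block with $r=8$ and weight $20$ whose adjustment matrix is not the identity. In this paper we find, for each $r$, the exact weight at which the characteristic begins to matter.

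\begin{thm}\label{T1}
Let $B$ be a block of $\h$ of weight $w$, over any field. Suppose that $w<\min\{2r,8\}$, or that $B$ is a core block and $w\leq7$. Then the graded adjustment matrix of $B$ is the identity, so that the graded decomposition numbers of $B$ are those given by the canonical basis.

Both bounds are sharp. In characteristic $2$, for suitable parameters, there is a block of weight $\min\{2r,8\}$ for each $r\geq1$, and a core block of weight $8$ for each $r\geq3$, whose adjustment matrix is not the identity.
\end{thm}

We deduce this from a result with no bound on the weight. The \emph{moving vector} of a block~\cite{LQ,LQT} is a cyclically ordered sequence $\theta=(\theta_0,\dots,\theta_{r-1})$ of non-negative integers whose sum is the weight; see Section~\ref{S:abacus}. Say that $\theta$ is \emph{admissible} if some entry is at most $1$, and every maximal run of cyclically consecutive entries greater than $1$ has one of the forms
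\[(a),\qquad (a,b)\text{ with }\min\{a,b\}\leq3,\qquad (a,2,\dots,2,b)\text{ of length at least }3,\qquad (2,3,2).\]

\begin{thm}\label{T2}
A block of $\h$ with admissible moving vector has identity graded adjustment matrix over every field. Conversely, if $r\leq3$ and $\theta$ is not admissible, then some block with moving vector $\theta$ has a non-identity adjustment matrix in characteristic $2$.
\end{thm}

The blocks in the main theorem of~\cite{LR} have $\theta=(0,1,1)$, and the blocks whose weight graphs are trees, proposed there for further study, have $\theta=(0,1,\dots,1)$. Unlike~\cite{LR}, we do not describe the decomposition numbers by rim hooks: our answer is the canonical basis.

The proof compares the crystal strings of two simple modules joined by a non-zero entry of the adjustment matrix. This idea is standard, see for example~\cite{FT}, and it was made systematic in Baumann's string order~\cite{Baumann}. We make it effective by first adding runners to the abacus, which creates new crystal operators without changing the weight. Sharpness in weight $8$ comes from Williamson's example and from a web of Khovanov and Kuperberg~\cite{KK}. We do not know the full list of moving vectors that force independence of $p$ when $r\geq4$.

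\section{Preliminaries}

\subsection{The Ariki--Koike algebras and their simple modules}
We take the Hecke parameter $q\neq0,1$ to have order $e$, and, as usual, the cyclotomic parameters to be $q^{a_1},\dots,q^{a_r}$ with $a_s\in\Z$. A block for which $q$ has infinite order is also a core block, of the same weight, for every large $e$. So we assume $2\leq e<\infty$.

Let $R_\beta$ be the quiver Hecke algebra of the cyclic quiver with vertex set $\Z/e\Z$, let $\La=\La_{a_1}+\dots+\La_{a_r}$, and let $R^\La_\beta$ be the cyclotomic quotient. These algebras are defined over $\Z$, and we allow any $e$ and any field. The blocks of $\h$ are the non-zero $R_\beta^\La$ with $\beta$ of height $n$~\cite{BK1}. The weight is
\[\wt(\beta)=(\La,\beta)-\tfrac12(\beta,\beta).\]
If $\wt(\beta)<0$ then $R^\La_\beta=0$, and blocks of weight $0$ are matrix algebras.

Modules will be finite-dimensional and gradable, but we ignore the gradings. A \emph{word} of $M$ is a sequence $\mathbf i$ with $e(\mathbf i)M\neq0$. We write $\circ$ for induction product, $L(i)$ for the simple $R_{\alpha_i}$-module, and $E_i$ for $i$-restriction, which removes a final letter $i$. The following facts hold over every field~\cite{KL,LV,KaKa}.
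\begin{itemize}
\item The simple modules $D(\la)$ are absolutely simple, have linearly independent characters, and are labelled by the crystal $B(\infty)$, in such a way that $D(\tf_i\la)$ is the head of $D(\la)\circ L(i)$.
\item The largest number of letters $i$ ending a word of $D(\la)$ is $\eps=\eps_i(\la)$, and $E_i^{(\eps)}[D(\la)]=[D(\te_i^{\,\eps}\la)]$. The $E_i$ satisfy the Serre relations on the Grothendieck group.
\item The same holds for the beginnings of words and the starred operators. The module $D(\la)$ factors through $R^\La_\beta$ exactly when $\eps_i^*(\la)\leq(\La,\alpha_i)$ for all $i$, that is, when $\la\in B(\La)\subset B(\infty)$.
\end{itemize}

Fix a prime $p$, and write $D_0(\la)$ and $D_p(\la)$ for the simple modules over $\Q$ and $\F_p$. Let $\adj(\nu,\la)$ be the multiplicity of $D_p(\la)$ in a reduction of $D_0(\nu)$ modulo $p$. Call $(\la,\nu)$ a \emph{bad pair} if $\la\neq\nu$ and $\adj(\nu,\la)\neq0$. The entries of the graded adjustment matrix lie in $\mathbb N[v,v^{-1}]$, are bar-invariant, and specialise to these numbers at $v=1$~\cite{BK2}. So it is the identity if and only if the block contains no bad pair.

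\begin{lemma}\label{L:string}
Let $(\la,\nu)$ be a bad pair. Then $\eps_i(\la)\leq\eps_i(\nu)$. If equality holds, then $(\tf_i\la,\tf_i\nu)$ is bad, and so is $(\te_i\la,\te_i\nu)$ when it is defined. The same holds for the starred operators.
\end{lemma}

\begin{proof}
Every word of a composition factor of the reduction of $D_0(\nu)$ is a word of $D_0(\nu)$, which gives the inequality. For any $\la,\nu$ with $\eps_i(\la)=\eps_i(\nu)=\eps$, applying $E_i^{(\eps)}$ then gives $\adj(\nu,\la)=\adj(\te_i^{\,\eps}\nu,\te_i^{\,\eps}\la)$. So this number is constant along the two strings.
\end{proof}

Let $J$ be a set of vertices. Any $\la$ can be written as $\tf_{j_t}\cdots\tf_{j_1}\la^0$ with $j_1,\dots,j_t\in J$ and $\eps_j(\la^0)=0$ for all $j\in J$. Put $\la_J=\tf_{j_t}\cdots\tf_{j_1}\emptyset\in B(\infty)$. We write $|\la|$ for the length of the words of $D(\la)$.

\begin{lemma}\label{L:levi}
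If $(\la,\nu)$ is bad then $|\nu^0|\leq|\la^0|$. For any $\la,\nu$ in the same block with $\la^0=\nu^0$, we have $\adj(\nu,\la)=\adj(\nu_J,\la_J)$.
\end{lemma}

\begin{proof}
No word of $Y=D(\la^0)$ ends in $J$. So if all letters of $X$ lie in $J$, the shuffle formula shows that the restriction of $Y\circ X$ to the parabolic subalgebra is $Y\boxtimes X$. If $X$ has simple head $X'$, it follows that $Y\circ X$ has simple head, with restriction $Y\boxtimes X'$. By induction on $t$, the module $D(\la)$ is the head of $D(\la^0)\circ D(\la_J)$. Thus $\la$ is determined by $(\la^0,\la_J)$, and $|\la_J|$ is the greatest length of a suffix with letters in $J$ of a word of $D(\la)$. This proves the inequality. For the equality, restrict the reduction of $D_0(\nu)$ to the parabolic subalgebra determined by $\nu^0$. By the inequality, each composition factor $D_p(\kappa)$ restricts to $0$ or to $D_p(\kappa^0)\boxtimes D_p(\kappa_J)$. Now count the factors $D_p(\nu^0)\boxtimes D_p(\la_J)$.
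\end{proof}

\subsection{Abacus displays and moving vectors}\label{S:abacus}
Choose the charges so that $a_1\geq\dots\geq a_r\geq a_1-e$. We display a multipartition $\la$ as an array of beads with rows and columns indexed by $\Z$. For $1\leq s\leq r$, row $s$ has beads in the columns
\[B_s=\{\la^{(s)}_x-x+a_s+1\mid x\geq1\},\]
and the other rows are given by $B_{s+r}=B_s-e$. \emph{Column} $j$ is the set $S_j=\{s\mid j\in B_s\}$, so that $S_{j+e}=S_j-r$. Writing $x_+=\max\{x,0\}$, put
\[c_j=|S_j\cap\Z_{>0}|-|\Z_{\leq0}\setminus S_j|,\qquad N_j(k)=|S_j\cap\Z_{>k}|,\qquad b_j(k)=N_j(k)-(c_j-k)_+ .\]
We call $c_j$ the \emph{colour} of the column, and speak of \emph{$k$-columns}. The set $S_j$ is the $\beta$-set, with charge $c_j$, of a partition having $b_j(k)$ boxes of content $k$. We call these the \emph{$k$-boxes} of the column, keeping the word `node' for $\la$ itself. A column with no boxes is \emph{flush}.

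The moving vector is given by $\theta_k=\sum_{j\in\Z}b_j(k)$, and satisfies $\theta_{k+r}=\theta_k$. It depends only on the block, $\theta_0+\dots+\theta_{r-1}$ is the weight, and the block is a core block if and only if some $\theta_k$ is zero~\cite{LQ,LQT}. Another choice of charges rotates $\theta$.

\emph{Wall} $j$ lies between columns $j$ and $j+1$. The addable $j$-nodes correspond to the rows in $S_j\setminus S_{j+1}$, and the removable $j$-nodes to the rows in $S_{j+1}\setminus S_j$. List these nodes by increasing row, and repeatedly cancel a removable node immediately followed by an addable one. Then $\te_j$ removes the first surviving removable node and $\tf_j$ adds the last surviving addable node. The connected component of $\emptyset$ is $B(\La)$~\cite{JMMO,Uglov}, and we always use this realisation. We have
\[\eps_j=\max_k\big(N_{j+1}(k)-N_j(k)\big),\qquad \varphi_j-\eps_j=c_j-c_{j+1}=(\La-\beta,\alpha_j).\]
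The colours depend only on the block. Put
\[m_j=m_j(\la)=\min\{\eps_j,\varphi_j\}=\eps_j-(c_{j+1}-c_j)_+ .\]
If $m_j=0$ then $\la$ is at one end of its $j$-string, and we call the passage to the other end the \emph{slide} at wall $j$. It acts at all walls congruent to $j$ modulo $e$, and it interchanges the colours on the two sides. We think of the two columns as moving past each other.

\begin{lemma}\label{L:wall}\quad
\begin{enumerate}
\item If $k$ is at distance $d\geq 0$ from the closed interval between $c_j$ and $c_{j+1}$, then $b_{j+1}(k)\geq m_j-d$.
\item If column $j$ is a flush $k$-column, then $m_j=b_{j+1}(k)$.
\item If $c_j=c_{j+1}$, then $m_j=0$ if and only if $b_{j+1}(k)\leq b_j(k)$ for all $k$.
\item A slide at wall $j$ preserves $b_j+b_{j+1}$. If one of the two columns is a flush $k$-column and the other has no $k$-box, it simply exchanges the two sets.
\item If $m_j>0$, then $\te_j^{\,\eps_j}$ increases no entry of $\theta$ and decreases at least one.
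\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t$ with $N_{j+1}(t)=N_j(t)+\eps_j\geq(c_j-t)_++\eps_j$. Then
\[N_{j+1}(k)\geq N_{j+1}(t)-(k-t)_+\geq\eps_j-(k-c_j)_+,\]
which rearranges to (1). In (2) we have $\eps_j\geq N_{j+1}(k)$, so $m_j\geq b_{j+1}(k)$, and (1) gives equality. Part (3) is immediate. Crystal operators preserve $N_j+N_{j+1}$, which gives the first claim in (4). In the situation of the second claim, one set contains the other, so no nodes cancel. Finally, $\te_j^{\,\eps_j}$ changes the two colours to $\max\{c_j,c_{j+1}\}+m_j$ and $\min\{c_j,c_{j+1}\}-m_j$, so (5) follows from the convexity of $c\mapsto(c-k)_+$.
\end{proof}

\subsection{Adding a runner}
Fix $c\in\Z$. Let $\la^+$ be obtained from $\la$ by inserting a flush $c$-column between columns $0$ and $1$, together with its translates, so that $e$ is replaced by $e+1$. The moving vector is unchanged. Runner addition goes back to James and Mathas~\cite{JM2}; for canonical bases at higher levels see~\cite{DA,DP}, and see~\cite{Qin} for its relation with subdivision of the quiver. We need the following form in characteristic $p$.

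\begin{proposition}\label{P:runner}
If $(\la,\nu)$ is bad and $|c|$ is sufficiently large, then $(\la^+,\nu^+)$ is bad.
\end{proposition}

\begin{proof}
Let $0'$ and $0''$ be the walls on the left and right of the new column. We treat $c\ll0$. For $c\gg0$, interchange $0'$ and $0''$ throughout and reverse the orientation of the quiver, which does not change the algebras up to isomorphism.

All columns of $\emptyset^+$ are flush, so they can be sorted by slides. Hence $\emptyset^+$ lies in some $B(\La^+)$, in a block $R^{\La^+}_\rho$ of weight $0$. Define $\mathbf i^+$ and $\beta^+$ by replacing each letter $0$ by $0'0''$. If $\kappa$ has content $\beta$ then $\kappa^+$ has content $\rho+\beta^+$. We only consider $|\kappa|\leq|\nu|$. For $\eta=\sum\eta_i\alpha_i$, the weight $\wt(\rho+\eta)$ is $c(\eta_{0''}-\eta_{0'})$ plus a term independent of $c$. So, for the finitely many $\eta$ that occur below, we may assume that
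\begin{equation}\label{E:vanish}
R^{\La^+}_{\rho+\eta}=0\quad\text{whenever }\eta_{0''}>\eta_{0'}.
\end{equation}

\emph{Step 1.} Let $1_{\rho,\beta^+}$ be the identity of $R_\rho\otimes R_{\beta^+}$. We claim that this algebra surjects onto $1_{\rho,\beta^+}R^{\La^+}_{\rho+\beta^+}1_{\rho,\beta^+}$. A non-trivial double coset representative exchanges a suffix of the first factor with a prefix of the second, both having the same content $\eta\neq0$. Its image is zero unless the blocks $\rho+\eta$ and $\rho-\eta$ are both non-zero. As $\wt(\rho+\eta)+\wt(\rho-\eta)=-(\eta,\eta)$, this would force $\eta$ to be a positive multiple $m\delta$ of the null root. But $\wt(\rho-m\delta)=-mr<0$, and the claim follows.

Thus a simple $R^{\La^+}_{\rho+\beta^+}$-module $L$ restricts to $D(\emptyset^+)\boxtimes X$, with $X$ simple or zero. By~\eqref{E:vanish}, no word of $X$ has a prefix with more letters $0''$ than $0'$. Let $K$ be the ideal of $R_{\beta^+}$ generated by the idempotents of the words having such a prefix, and let $f=\sum_{\mathbf i}e(\mathbf i^+)$. Maksimau~\cite[Theorem~1.2]{Mak} proves that $R_\beta\cong fR_{\beta^+}f/fKf$ over any field, with $e(\mathbf i)\mapsto e(\mathbf i^+)$. So $T(L)=fX$ is a simple $R_\beta$-module or zero, and it determines $L$ if it is non-zero. On characters, $T$ is a linear map independent of the field. It satisfies $E_iT=TE_i^+$, where $E_0^+=E_{0'}E_{0''}$ and $E_i^+=E_i$ for $i\neq0$.

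\emph{Step 2.} Let $\sigma$ be the slide at wall $0''$. It exchanges the new column of $\kappa^+$ with column $1$. Hence $\eps_{0'}(\sigma\kappa^+)=\eps_0(\kappa)$ and $\te_{0'}\sigma\kappa^+=\sigma(\te_0\kappa)^+$, while $\te_i\kappa^+=(\te_i\kappa)^+$ for $i\neq0$. In particular $\kappa^+\in B(\La^+)$ for $\kappa\in B(\La)$. We claim that, for every $i$ and with $\eps=\eps_i(\kappa)$,
\begin{equation}\label{E:perfect}
(E_i^+)^{\eps}[D(\kappa^+)]=\eps!\,[D((\te_i^{\,\eps}\kappa)^+)],\qquad (E_i^+)^{\eps+1}[D(\kappa^+)]=0.
\end{equation}
Only $i=0$ needs proof. By~\eqref{E:vanish}, $\varphi_{0''}$ and $E_{0'}$ vanish on each block $\rho+\beta^+$. So the operator $\Phi=E_{0''}^{(M)}$, with $M=c_1-c$ depending on the block, sends each $[D(\mu)]$ to $[D(\sigma\mu)]$. The Serre relations give
\[E_{0'}E_{0''}^{(M)}=E_{0''}^{(M)}E_{0'}+E_{0''}^{(M-1)}[E_{0'},E_{0''}],\]
so $E_{0'}\Phi=\Phi E_0^+$ on these blocks, and~\eqref{E:perfect} follows.

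\emph{Step 3.} We show by induction that $T(D(\kappa^+))=D(\kappa)$. Choose $i$ with $\eps=\eps_i(\kappa)>0$. By~\eqref{E:perfect} and induction, the class of $T(D(\kappa^+))$ is killed by $E_i^{\eps+1}$ and is sent by $E_i^{(\eps)}$ to $[D(\te_i^{\,\eps}\kappa)]$. The module is therefore non-zero, hence simple, and these two properties identify it as $D(\kappa)$. Applying $T$ to the reduction of $D_0(\nu^+)$ now gives $\adj(\nu^+,\la^+)=\adj(\nu,\la)$.
\end{proof}

\subsection{Core blocks}
Call $\la$ \emph{finite} if $e\geq a_1\geq\dots\geq a_r\geq0$ and $\la$ has no $0$-nodes. We then keep only rows $1,\dots,r$ and columns $1,\dots,e$, and use only walls $1,\dots,e-1$. This gives a $0$--$1$ matrix, as in~\cite[\S2.4]{LR}, with row sums $a_s$ and column sums $c_j$. By the tensor product rule for $\mathfrak{sl}_e$, it lies in $B(\La)$ if and only if it is \emph{ballot}: for all $s$ and $j$, the first $j$ columns have at least as many beads in row $s$ as in row $s+1$. In particular the first column is flush. We have $\theta_0=\theta_r=0$ and
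\begin{equation}\label{E:theta}
\theta_k=\sum_{j=1}^e\min\{c_j,k\}-(a_1+\dots+a_k)\qquad(0<k<r).
\end{equation}
We write a matrix as its sequence of columns, with $(13)$ standing for $\{1,3\}$ and with exponents for repetition.

\begin{ex}
Let $e=4$ and $(a_1,a_2,a_3)=(3,2,1)$. The multipartition $((1),(2),(2))$ has matrix $(12)(1)(3)(12)$. The third column has a $1$-box and a $2$-box and the others are flush, so $\theta=(0,1,1)$. Here $(m_1,m_2,m_3)=(0,1,0)$, and the slide at wall $3$ gives $(12)(1)(13)(2)$.
\end{ex}

\begin{lemma}\label{L:cols}
Each of the following operations, applied to both members of a finite bad pair $(\la,\nu)$, gives a finite bad pair.
\begin{enumerate}
\item Adding a flush column at either end.
\item Deleting the first column, provided that $\la$ remains ballot.
\item Deleting the last column, provided that it is the same in $\la$ and $\nu$.
\end{enumerate}
The proviso in \textup{(3)} holds if the last column $S$ of $\la$ satisfies $\sum_{s\in S}a_s=a_1+\dots+a_{|S|}$, and so in particular if $S$ is flush.
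\end{lemma}

\begin{proof}
We use Lemma~\ref{L:levi}. For $J=\{1,\dots,e-2\}$, the element $\la_J$ is the matrix formed by the first $e-1$ columns, and $\la^0$ is obtained by pushing the beads of those columns to the left. This gives (3), and (1) at the right end. We have $|\la^0|=\sum_{s\in S}(e-a_s)$. If this is as small as possible, then so is $|\nu^0|$. The two last columns then meet rows of the same lengths. Among rows of equal length they meet the last ones, by the ballot condition, so they are equal.

For $J=\{2,\dots,e-1\}$ we have $|\la^0|\geq\sum_{s>c_1}a_s$, with equality exactly when the beads of $\la^0$ in columns $2,\dots,e$ are pushed fully to the left. This happens exactly when these columns of $\la$ form a ballot matrix, and that matrix is then $\la_J$. In this case $|\nu^0|\leq|\la^0|$ forces $\nu^0=\la^0$. This gives (2), and (1) at the left end.
\end{proof}

We shall twice use Rouquier's uniqueness theorem~\cite{Rouquier} (see also~\cite{KaKa}): over a field $\F$, an idempotent-complete integrable $2$-representation of $\mathfrak{sl}_e$, generated by a highest weight object of weight $\La$ with endomorphism ring $\F$, is equivalent to $\bigoplus_\beta R^\La_\beta\text{-proj}$.

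\begin{lemma}\label{L:sym}
There are two operations on finite bad pairs, both commuting with slides. \emph{Complementation} replaces $c_j$ by $r-c_j$ and $\theta_k$ by $\theta_{r-k}$. \emph{Reversal} fixes $\theta$, and reverses the sequences $(c_j)$, $(m_j(\la))$ and $(m_j(\nu))$.
\end{lemma}

\begin{proof}
Interchanging $i$-induction and $i$-restriction gives another $2$-representation of $\mathfrak{sl}_e$. Its highest weight object is the old lowest weight object, and its charges are $e-a_r,\dots,e-a_1$. The equivalence given by the uniqueness theorem induces an isomorphism of irreducible $\mathfrak{sl}_e$-modules which does not depend on the field, and a bijection of simple modules which interchanges $\te_i$ and $\tf_i$. It therefore preserves $\adj$ and each $m_j$. This is complementation, and reversal is its composite with the diagram automorphism $i\mapsto e-i$. The effect on $\theta$ follows from~\eqref{E:theta}.
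\end{proof}

\begin{lemma}\label{L:move}
Let $(\la,\nu)$ be a finite bad pair with $a_1>a_2>a_3=3$. Suppose that $\nu$ begins $(12)^3$ and that $D_p(\la)$ has a word beginning $a_2,a_2-1,\dots,4$. Then there is a finite bad pair in which $a_2$ and $c_4$ are increased by one and the other row and column sums are unchanged.
\end{lemma}

\begin{proof}
On finite multipartitions our crystal is the Kleshchev crystal. So $D_0(\nu)$ is a quotient of the Specht module $S^\nu$~\cite{Ariki2}, and every word of $D_0(\nu)$, hence of $D_p(\la)$, is the residue sequence of a standard $\nu$-tableau.

Put $a=a_2$, and let $\tau_j=(\emptyset,(1^{a-j}),\emptyset,\dots)$ for $3\leq j\leq a$. A standard tableau whose residue sequence begins $a,\dots,j+1$ starts by filling $\tau_j$, and for $j\geq4$ this multipartition has just one addable $j$-node. So we may apply $\te_a^*,\te_{a-1}^*,\dots,\te_4^*$ in turn to both $\la$ and $\nu$, and the relevant value of $\eps_j^*$ is $1$ at every step. By Lemma~\ref{L:string} we obtain a bad pair $(\la',\nu')$.

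The second component of $\nu$ has no $3$-node. So the residues of the addable nodes of $\tau_3$ that lie in $\nu$ form a sub-multiset of $\{a_1,a+1,a_3,\dots,a_r\}$. This bounds the numbers $\eps^*_i(\nu')$, and shows that $\nu'$ and $\la'$ lie in $B(\La-\La_a+\La_{a+1})$. Removing $\alpha_4+\dots+\alpha_a$ from the content raises $c_4$ and lowers $c_{a+1}$, and the change of charge restores $c_{a+1}$.
\end{proof}

\section{Blocks with admissible moving vector}\label{S:main}
In this section we prove the first assertion of Theorem~\ref{T2}. Suppose that there is a bad pair with admissible moving vector. Call such a pair \emph{minimal} if its weight is as small as possible, over all $e$, $r$ and $\La$. We shall show that no minimal pair exists.

Decreasing entries preserves admissibility. So Lemmas~\ref{L:string} and~\ref{L:wall}(5) show that at every wall of a minimal pair
\begin{equation}\label{E:strict}
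m_j(\la)=m_j(\nu)=0\qquad\text{or}\qquad m_j(\la)<m_j(\nu).
\end{equation}
In particular, whenever $m_j(\nu)=0$ we may slide both $\la$ and $\nu$ at wall $j$, and we obtain another minimal pair. All slides below are of this kind.

\subsection{Sources}
A $k$-column in position $x$ is a \emph{source} of $\la$ if $\la$ has no $k$-box in any column $j\leq x$. Sources are flush, and they come first among the $k$-columns. If a slide moves a source past a neighbour, then the neighbour has no $k$-box, by definition or by Lemma~\ref{L:wall}(2). So slides take sources to sources, by Lemma~\ref{L:wall}(4). As slides are reversible, they also take non-sources to non-sources. Unless we say otherwise, `source' means source of $\la$.

Suppose that both sources and non-sources of colour $k$ exist. Let $x$ be the position of the last source, and $y$ that of the next $k$-column. To \emph{tighten} colour $k$, slide the first of these to the right and the second to the left until they are adjacent or neither can move. We continue to write $x<y$ for their positions.

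\begin{lemma}\label{L:tight}
After tightening colour $k$ in a minimal pair, one of the following holds.
\begin{enumerate}
\item[(a)] $y=x+1$, $m_x(\la)\geq1$, and column $y$ of $\nu$ has two $k$-boxes, a $(k-1)$-box and a $(k+1)$-box.
\item[(b)] $y>x+1$, and $m_x(\nu)$ and $m_{y-1}(\nu)$ are both positive.
\end{enumerate}
In either case $\nu$ has at least two $k$-boxes in columns $x+1,\dots,y$.
\end{lemma}

\begin{proof}
If $y=x+1$ then column $y$ of $\la$ has a $k$-box, so $m_x(\la)\geq1$ by Lemma~\ref{L:wall}(2), and $m_x(\nu)\geq2$ by~\eqref{E:strict}. Everything else follows from Lemma~\ref{L:wall}(1).
\end{proof}

\begin{proposition}\label{P:finite}
If there is a minimal pair, then there is a finite one with $\theta_k\geq2$ for $0<k<r$ and with all colours in $\{1,\dots,r-1\}$.
\end{proposition}

\begin{proof}
Suppose that $\theta_k>0$. Apply Proposition~\ref{P:runner} twice with $c\equiv k\pmod r$, once with $c\ll0$ and once with $c\gg0$. This places a $k$-column to the left of all the $k$-boxes of $\la$, and another to the right of them. Lemma~\ref{L:tight} then gives $\theta_k\geq2$. So no entry of $\theta$ is $1$, and by admissibility some entry is $0$.

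Now slide at walls with $c_j<c_{j+1}$ for as long as possible; each such slide decreases $|\nu|$. If $\theta_k=0$ and $c_j\leq k\leq c_{j+1}$, then $m_j=0$ by Lemma~\ref{L:wall}(1). Hence, at the end, the columns of colour greater than $k$ precede all the others, and the $k$-columns come next. Let $k<k'$ be consecutive zeros of $\theta$. The columns with colour in $(k,k']$ form an interval. Since there are no $k$-boxes or $k'$-boxes, rows $k+1,\dots,k'$ are full to the left of this interval and empty to the right of it, and every other row is constant on it. The intervals from one period of $\theta$ partition $e$ consecutive columns.

Thus $\beta=\sum_t\beta^t$, where the supports of the $\beta^t$ lie in the interior walls of distinct intervals, and so are disjoint and non-adjacent. Restriction is then a Morita equivalence from $R_\beta$ to $\bigotimes_tR_{\beta^t}$, and $\adj(\nu,\la)=\prod_t\adj(\nu^t,\la^t)$ for the corresponding submatrices. One of the pairs $(\la^t,\nu^t)$ is a finite bad pair. Its moving vector has the form $(0,\theta_{k+1},\dots,\theta_{k'-1})$, so it is minimal. It has no empty columns. Its full columns come first, and we delete them by Lemma~\ref{L:cols}(2).
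\end{proof}

From now on minimal pairs are as in Proposition~\ref{P:finite}, and we write $\theta=(\theta_1,\dots,\theta_{r-1})$. By Lemma~\ref{L:cols}(1) we may assume that each colour $1,\dots,r-1$ has both sources and non-sources. As there are no $0$-boxes or $r$-boxes, Lemma~\ref{L:tight}(a) shows that
\begin{equation}\label{E:end}
\text{for $k=1$ and $k=r-1$, a source and a non-source of colour $k$ are never adjacent.}
\end{equation}

By Lemma~\ref{L:wall}(1), we can slide a $k$-column past a neighbour whenever the right-hand column of the two has no $k$-box in $\nu$. Repeating this, starting with the outermost column, gives the following rule.
\begin{itemize}
\item[($\dagger$)] If $\nu$ has no $k$-box in columns $j\leq x$, then the $k$-columns in positions $j\leq x$ can be slid to the left end. If $\nu$ has no $k$-box in columns $j>y$, then the $k$-columns in positions $j\geq y$ can be slid to the right end.
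\end{itemize}
For $k=1$ the rule also holds with `$2$-box' in place of `$k$-box', since all other colours are at least $2$. To \emph{expel} colour $k$ is to slide its sources to the left end and its non-sources to the right end, keeping the other columns in order.

\begin{lemma}\label{L:expel}
If $\theta_k=2$, then colour $k$ can be expelled, and its sources are sources of $\nu$. If $\theta_2=2$, then colour $1$ can be expelled.
\end{lemma}

\begin{proof}
Tighten the colour. In the first case both $k$-boxes of $\nu$ lie in columns $x+1,\dots,y$. In the second, Lemma~\ref{L:tight}(b) holds, so columns $x+1$ and $y$ contain the two $2$-boxes of $\nu$. Now apply ($\dagger$).
\end{proof}

Suppose that $r=2$, or that $r=3$ and $\min\{\theta_1,\theta_2\}=2$, or that $\theta=(a,2,\dots,2,b)$ with $r\geq4$. Then we can expel colours $1,\dots,r-2$ in turn. This makes the $(r-1)$-columns consecutive, contradicting~\eqref{E:end}. By admissibility and complementation, two cases remain: $r=3$ with $\theta_1\geq\theta_2=3$, and $r=4$ with $\theta=(2,3,2)$.

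\subsection{The two remaining cases}

\begin{proposition}\label{P:three}
There is no minimal pair with $r=3$ and $\theta_1\geq\theta_2=3$.
\end{proposition}

\begin{proof}
Call such a pair \emph{standard} if its sequence of colours is $2^g1^h2^{g'}1^{h'}$ with all four exponents positive.

\emph{Step 1: there is a standard pair.} First note that the $2$-columns in an interval $[z,z']$ can be made consecutive, by slides within the interval, if $\nu$ has at most one $2$-box in columns $z+1,\dots,z'$. Indeed, let $j$ be the column of that box, or $j=z'$ if there is none. Slide the $2$-columns lying before $j$ to the right until they end at position $j-1$. The $2$-columns lying after $j$ are flush, so they can be slid to the left one at a time, and past the column at $j$ if that has colour $1$.

Tighten colour $2$. At most one $2$-box of $\nu$ lies outside columns $x+1,\dots,y$. So ($\dagger$) takes either the sources or the non-sources of colour $2$ to an end, and the previous paragraph makes the remaining $2$-columns consecutive. The $1$-columns are not consecutive, by~\eqref{E:end}. After reversal if necessary, the pair is standard.

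\emph{Step 2: the form of $\la$.} Take a standard pair with $h$ as small as possible. Lemma~\ref{L:wall}(1) gives $m_j(\nu)\leq1$, so $m_j(\la)=0$ for all $j$. Reading from the left, using Lemma~\ref{L:wall}(2),(3) and the ballot condition, we find that
\[\la=(12)^g\,(1)^h\,(13)^u(12)^{g'-u}\,(3)^{t_3}(2)^{t_2}(1)^{t_1},\]
where $t_3=0$ or $u=g'$. We have $u+t_3=\theta_2=3$ and $t_3+t_2=\theta_1\geq3$. Hence $u\geq1$ and $t_2\geq1$, and $g\geq3$ by the ballot condition. By Lemma~\ref{L:cols} we may assume that $g=3$ and $t_1=0$. Then
\[(a_1,a_2,a_3)=(3+h+g',\;g'+h',\;3),\qquad h'=\theta_1,\]
so $a_2>3$. If $a_1=a_2$, then Lemma~\ref{L:cols} allows us to delete the last column $(2)$, which lowers the weight. So $a_1>a_2$.

The multipartition $(\emptyset,((3+h)^{a_2}),\emptyset)$ has the same row and column sums as $\la$, and hence the same content $\beta$. Let $M$ be the level one Specht module of this rectangle, with charge $a_2$. It is simple, and the only removable node of the rectangle has residue $3+h$. Also $\eps_j(\la)=(c_{j+1}-c_j)_+=\delta_{j,3+h}$. So, after reversing words, $M$ and $D_p(\la)$ both become simple modules for $R_\beta^{\La_{3+h}}$. This algebra has only one simple module, as $\La_{3+h}$ is minuscule for $\mathfrak{sl}_e$. Therefore $D_p(\la)\cong M$, and $D_p(\la)$ has a word beginning $a_2,a_2-1,\dots,4$.

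\emph{Step 3: $\nu$ begins $(12)^3$.} The sources are exactly the first $3+h$ columns. Suppose that $\nu$ has a $2$-box in its first three columns, and tighten colour $2$. By~\eqref{E:end}, at least one source of colour $1$ remains between $x$ and $y$. One $2$-box of $\nu$ lies at or before $x$, and the other two lie in columns $x+1,\dots,y$. So ($\dagger$) takes the non-sources of colour $2$ to the right end. This makes a source and a non-source of colour $1$ adjacent, contradicting~\eqref{E:end}.

Lemma~\ref{L:move} now gives a bad pair $(\la',\nu')$ with colours $2^41^{h-1}2^{g'}1^{h'}$. By~\eqref{E:theta} it has the same moving vector, so it is minimal. If $h>1$, this contradicts the choice of $h$. If $h=1$, the colours are weakly decreasing and $m_j(\la')=0$ for all $j$. Then every $\eps_j(\la')$ is zero and $\la'=\emptyset$, which is absurd.
\end{proof}

\begin{proposition}\label{P:four}
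There is no minimal pair with $r=4$ and $\theta=(2,3,2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: we may assume that every source of $\la$ is a source of $\nu$.} For colours $1$ and $3$ this is Lemma~\ref{L:expel}. Expel these colours, so that Lemma~\ref{L:tight}(a) holds for $k=2$. If $\nu$ has no $2$-box at or before $x$, there is nothing to prove. Otherwise it has none after $y$. Let $t$ be the number of non-sources of colour $2$. By ($\dagger$) they can be slid to the right end. All but the first of them stay flush in $\nu$, so $m_j(\nu)=0$ at the walls between them. The reversal of the resulting $\nu$ therefore begins with $t$ flush $2$-columns. On the other hand, $m_x(\la)\geq1$ before these slides, so the $(t+1)$st $2$-column of the reversal of $\la$ has a $2$-box. As reversal commutes with slides, the reversed pair has the required property. This property is preserved by slides and by adding or deleting flush columns at the right end.

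\emph{Step 2: the form of $\la$.} At a wall between two non-sources of colour $2$ we have $m_j(\la)=0$. For otherwise $\nu$ would have two $2$-boxes after $y$, and tightening would exhibit two more. So the partitions in any consecutive set of non-sources of colour $2$ are weakly decreasing in $\la$.

Add three flush $2$-columns at the right end, and then expel colours $1$ and $3$, in either order. Consider a column which has just passed the three new ones. If it had a $2$-box in $\la$, then the last of the three would not be flush, by Lemma~\ref{L:wall}(2). So all three would have $2$-boxes, giving four in total. Hence, at the end, no column of colour $1$ or $3$ has a $2$-box in $\la$.

The sources now come first. They are flush in both $\la$ and $\nu$, so we may permute them freely. Next come the non-sources of colour $2$, beginning at position $y$. Placing a source of colour $2$ at $y-1$, we see from Lemma~\ref{L:tight}(a) that column $y$ of $\nu$ is $(34)$. If we place a source of colour $1$ or $3$ there instead, then $m_{y-1}(\nu)=1$, and so $m_{y-1}(\la)=0$. By Lemma~\ref{L:wall}(2), column $y$ of $\la$ has no $1$-box or $3$-box, so it is $(13)$. The non-sources of colour $2$ in $\la$ are therefore $(13)^3$ followed by flush columns.

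At a wall between two $1$-columns or two $3$-columns we have $m_j(\nu)\leq1$, and so $m_j(\la)=0$. Thus the other two runs of non-sources in $\la$ are $(2)^2$ and $(124)^2$, each followed by flush columns.

Carry out this procedure with colour $3$ expelled last, and delete the flush $3$-columns at the right end. This leaves exactly two non-sources of colour $3$. Carry it out again with colour $1$ expelled last, and delete the flush $1$-columns at the right end. By the ballot condition there are at least three sources of colour $2$. Put three of them last among the sources, and delete all the other sources by Lemma~\ref{L:cols}(2). We arrive at a minimal pair in which $\nu$ begins $(12)^3$ and
\[\la=(12)^3(13)^3(12)^d(124)^2(2)^2,\qquad (a_1,a_2,a_3,a_4)=(d+8,d+7,3,2),\]
for some $d\geq0$.

\emph{Step 3: a word of $D_p(\la)$.} Use the operators $\te_j$ to move the two beads in row $4$ of $\la$ to columns $4$ and $5$. The only other removable node met on the way is in row $2$ at wall $6$, and it is cancelled by the addable node in row $3$. Next apply, in this order,
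\[\te_3^{\,2},\ \te_2^{\,2},\ \te_1^{\,2},\quad \te_4^{\,2},\ \te_3^{\,2},\ \te_2^{\,2},\quad \te_5,\ \te_4,\ \te_3 .\]
This leaves the multipartition $(\emptyset,(3^{d+4}),\emptyset,\emptyset)$. Its nodes have residues at least $4$, so none is ever cancelled, and we may remove the first column of the Young diagram last. Hence $D_p(\la)$ has a word beginning $a_2,a_2-1,\dots,4$.

Lemma~\ref{L:move} now gives a bad pair in which $c_4$ has changed from $2$ to $3$. By~\eqref{E:theta} its moving vector is $(2,2,2)$, contradicting minimality.
\end{proof}

So there is no minimal pair, and the first assertion of Theorem~\ref{T2} is proved.

\section{Blocks of weight $2r$ and of weight eight}
We now take $p=2$, and include $\theta_0$ in the moving vector again. An Ariki--Koike algebra in characteristic $2$ requires $e$ to be odd; this can always be arranged by Proposition~\ref{P:runner}.

\begin{proposition}\label{P:2r}
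For each $r\geq1$ there is a bad pair of weight $2r$. For each $r\geq4$ there is a bad pair in a core block of weight $8$.
\end{proposition}

\begin{proof}
Let $e=3$. The only hook lengths of the partition $(5,3)$ divisible by $3$ are $6$ and $3$, which make up its first column. By the criterion of James and Mathas~\cite[Theorem~4.15]{JM1}, the corresponding Specht module is simple in characteristic $0$ and not in characteristic $2$. So there is a bad pair in $B(\La_0)$ of content $\beta=3\alpha_0+3\alpha_1+2\alpha_2$. It also lies in $B(\La_0+(r-1)\La_2)$, where its weight is $3+2(r-1)-1=2r$.

Williamson's example~\cite{Williamson}, in Mathas' translation~\cite[\S2.4]{LR}, says that $D_0(\nu)$ is reducible modulo $2$ for the Kleshchev multipartition $\nu=((2),(2),(1),(1),(3),(3),(2),(2))$ with charges $(4,4,3,3,2,2,1,1)$ and $e$ large. Removing good nodes gives
\[\nu=\tf_2^{\,2}\tf_4^{\,2}\tf_5^{\,2}\tf_1^{\,2}\tf_3^{\,4}\tf_4^{\,2}\tf_2^{\,2}\,\emptyset .\]
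This path also exists in $B(2\La_2+2\La_4+(r-4)\La_0)$, because at each stage the exponent is at most the pairing of the current weight with the simple root. There $\nu$ is finite, of weight $16-8=8$.
\end{proof}

For $r=3$ we use the web that Khovanov and Kuperberg~\cite{KK} showed not to be dual canonical. Its decomposition in the foam category was considered in~\cite{MN,Robert}. We include the calculation because we need it over $\Z$.

\begin{proposition}\label{P:web}
There is a finite bad pair with $r=3$ and $\theta=(0,4,4)$.
\end{proposition}

\begin{proof}
We use Khovanov's category of $\mathfrak{sl}_3$-webs and foams over $\Z$~\cite{Kh}. For webs $X,Y$ with the same $12$ boundary points, $\Hom(X,Y)$ is free of graded rank $v^{12}\langle\bar XY\rangle$, where $\langle\ \rangle$ is the Kuperberg bracket. Webs and foams form a $2$-representation of $\mathfrak{sl}_{12}$, generated by the empty web in weight $3\La_6$~\cite{LQR} (see also~\cite{Mackaay} for $\F_2$ and~\cite{MPT} for $\mathbb C$). By the uniqueness theorem, over any field its idempotent completion is $\bigoplus_\beta R^{3\La_6}_\beta\text{-proj}$. The two orientations of a boundary point correspond to the colours $1$ and $2$, and the class of a web in the Grothendieck group does not depend on the field.

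Take the colours to be $1,1,2,2,1,1,2,2,1,1,2,2$. Let $W$ be the web consisting of a hexagon surrounded by six hexagons, with two legs on each outer hexagon. Let $W_0$ consist of six arcs, joining these pairs of legs, namely $(2,3),(4,5),\dots,(12,1)$. The endomorphism ring of $W_0$ has graded rank $v^{12}[3]^6$, so $W_0$ is indecomposable over every field. Removing six digons from $\bar W_0W$ leaves a hexagonal prism, so
\[\langle\bar W_0W\rangle=[2]^6\big([2]^4[3]+2[2]^2[3]\big).\]
Hence $\Hom(W_0,W)$ and $\Hom(W,W_0)$ vanish in negative degrees and have rank one in degree $0$.

Let $f\colon W_0\to W$ be the foam of degree $0$ that creates six circles, one for each outer hexagon, and zips each circle to its arc and to its two neighbours. Let $\bar f$ be its mirror image. A zip followed by an unzip equals, up to sign, the difference of the dots on the two sheets. A sphere evaluates to $-1$ if it has two dots, and to $0$ otherwise. Write $x_j$ and $y_j$ for dots on the $j$th sphere and the $j$th arc, where $j\in\Z/6\Z$. Then $\bar ff$ is, up to sign, the coefficient of $\prod_jx_j^2$ in
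\[\prod_j(x_j-y_j)(x_j-x_{j+1}),\]
which is $1+(-1)^6=2$. It follows that $f$ and $\bar f$ generate the two groups of degree $0$ maps. So $W_0$ is a summand of $W$ over $\Q$, but not over $\F_2$.

Let $W_0$ be the projective cover of $D_0(\nu)$ over $\Q$. The multiplicity of a projective cover in a projective module is found by pairing with the class of the simple module. If $D_0(\nu)$ stayed simple modulo $2$, the projective cover of $D_2(\nu)$ would therefore be a summand of both $W_0$ and $W$, which is impossible. So there is a bad pair $(\la,\nu)$.

We have $\eps_{11}(\nu)=0$. Otherwise $[W_0]$ would lie in the image of $F_{11}$, on which $F_{11}E_{11}$ acts as $2$ in this weight space. But $F_{11}E_{11}W_0$ is a non-elliptic web different from $W_0$, and such webs are linearly independent~\cite{Kup}. Hence also $\eps_{11}(\la)=0$. All rows have length $6$, so the last column of each matrix is $(23)$, and by Lemma~\ref{L:wall}(3) so is the eleventh. Delete these two columns by Lemma~\ref{L:cols}(3). We obtain a bad pair with ten columns and charges $(6,4,4)$, and~\eqref{E:theta} gives $\theta=(0,4,4)$.
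\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $w<2r$ or $B$ is a core block, then some entry of $\theta$ is at most $1$. If also $w\leq7$, then a run of entries greater than $1$ has length at most $3$. A run of length $2$ has an entry at most $3$, and a run of length $3$ is $(2,2,2)$ or a permutation of $(3,2,2)$. So $\theta$ is admissible, and Section~\ref{S:main} applies. Sharpness follows from Propositions~\ref{P:2r} and~\ref{P:web}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It remains to prove the converse. Let $r\leq3$. The bad pair of weight $2r$ in Proposition~\ref{P:2r} has $\theta=(2,\dots,2)$, since this is the only inadmissible vector with that sum. Every inadmissible vector is entrywise at least $(2,\dots,2)$ or a rotation of $(0,4,4)$. So it suffices to show that any entry $\theta_k$ of the moving vector of a bad pair can be increased by one.

By Proposition~\ref{P:runner}, add columns of colours $k+1$ and $k-1$ which are sources of both $\la$ and $\nu$. A source can always be slid to the left, so we may arrange that the first of these immediately precedes the second. At the wall $j$ between them, $\eps_j=0$ and $\varphi_j=2$ for both $\la$ and $\nu$. Applying $\tf_j$ gives a bad pair, by Lemma~\ref{L:string}. It changes the two colours to $k,k$, and so creates one $k$-box and no other box in these two columns.
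\end{proof}

\end{document}
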